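\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\av}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of completeness]
{Free nilpotent groups of infinite rank: a short proof that their
automorphism groups are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F28 (20F18, 20J06)}

\begin{abstract}
Tolstykh proved that a free nilpotent group of infinite rank and of class
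at least two has a complete automorphism group. We give a short proof of
this theorem from textbook facts about nilpotent groups. The main step
shows that every derivation from the stabilizer of a primitive element to
the centre of the group is inner.
\end{abstract}

\maketitle

\section*{Introduction}

Baumslag predicted that free groups and free nilpotent groups have short
automorphism towers. A tower stops once it reaches a \emph{complete} group,
that is, a group with trivial centre and no outer automorphisms. For a
non-abelian free group this happens at the first step, as was shown by Dyer
and Formanek \cite{DF1} in finite rank and by Tolstykh \cite{T1} in
arbitrary rank.

For free nilpotent groups of finite rank the answer depends on the rank. In
class two, Dyer and Formanek \cite{DF2} found the automorphism group to be
complete in all ranks $n\ge2$ except $n=3$. Kassabov \cite{Ka} proved that
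the tower is finite in every class. In infinite rank there are no
exceptions: \emph{if $N$ is a free nilpotent group of infinite rank and of
class $c\ge2$, then $\Aut(N)$ is complete.} This theorem is due to Tolstykh,
who proved it in \cite{T2} for $c=2$ and in \cite{T3} for all $c$.

The proof in \cite{T3} starts from the class two results of \cite{T2} and
characterizes a succession of subsets of $\Aut(N)$ in group-theoretic terms.
It then controls an automorphism of $\Aut(N)$ on generating sets, using
theorems of Bryant and Gupta, Nielsen and Magnus, Andreadakis, and Swan,
together with further results of Tolstykh. The purpose of this note is to
prove the whole theorem, class two included, without any of these. No
generating set of $\Aut(N)$ or of $\IA(N)$ is needed.

Here is the plan. Let $\Delta$ be an automorphism of $\Gamma=\Aut(N)$, let
$L$ be the centre of $N$, and let $K$ be the kernel of $\Gamma\to\Aut(N/L)$.
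The results of Section~1, with induction on $c$, allow us to assume that
$\Delta$ is trivial modulo $K$. In Section~2 we prove that
$H^1(\Gamma_{(x)},L)=0$, where $\Gamma_{(x)}$ is the stabilizer of a
primitive element $x$. It follows that $\Delta(\Gamma_{(x)})$ fixes exactly
one element $f(x)$ of the coset $xL$. In Section~3 we show that $f$ extends
to an automorphism of $N$, and that $\Delta$ is conjugation by this
automorphism. Section~4 carries out the induction.

Several ideas come from earlier work. From \cite{T3} we take the reduction
modulo $K$, the use of a permutation of a basis with one fixed point and all
other orbits infinite, the recovery of primitive elements from their
stabilizers, and the associativity identity \eqref{assoc}. The description
of $\IA(N)$ in Proposition~\ref{Kchar} follows that of \cite{DF2} for finite
rank and class two. Recognizing inner automorphisms by counting their
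conjugates is the method of \cite{T4}, and the calculation that ends
Lemma~\ref{two} is close to one in \cite{T2}. What shortens the proof is
Theorem~\ref{H1}. It combines three familiar devices: the vanishing of
$H^1(\Z^2,-)$ on free modules, an Eilenberg swindle, and the principle, also
used in \cite{T2}, that it suffices to work on a normal subset with no
nontrivial fixed points.

\section{Recognizing central automorphisms and conjugations}

We fix a free nilpotent group $N$ of class $c\ge2$ and a basis $\cX$ of $N$
of infinite cardinality $\vk$, whose members we call \emph{letters}. An
element of $N$ is \emph{primitive} if it belongs to some basis. Let
$N=N_1\ge N_2\ge\dots$ be the lower central series, and put
\[
\Gamma=\Aut(N),\qquad A=N/N_2,\qquad L=N_c .
\]
The groups $A$ and $L$ are written additively, except that elements of $L$
are written multiplicatively when they occur in products in $N$. A bar
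denotes the maps $N\to A$ and $\Gamma\to\Aut(A)$, and is omitted over
letters. The kernels of $\Gamma\to\Aut(A)$ and $\Gamma\to\Aut(N/L)$ are
denoted by $\IA(N)$ and $K$. We write $[g,h]=ghg^{-1}h^{-1}$ and
$\tau_g(h)=ghg^{-1}$. For $v\in A$ and $\f\in\Hom(A,\Z)$ with $\f(v)=0$, the
\emph{transvection} $t_{v,\f}\in\Aut(A)$ is given by
\[
t_{v,\f}(a)=a+\f(a)v .
\]

The following standard facts are all that we take from the literature.

\begin{Prop}\label{basic}
{\rm(i)} For $1\le k\le c$, the factor $N_k/N_{k+1}$ is the component of
degree $k$ of the free Lie ring on $\cX$, with the bracket induced by the
commutator. It is free abelian, and an endomorphism of $N$ acts on it through
the induced endomorphism of $A$. The centre of $N$ is $L$.

{\rm(ii)} An endomorphism of $N$ that induces an automorphism of $A$ is an
automorphism. Hence every lift of a basis of $A$ is a basis of $N$, and the
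maps $\Gamma\to\Aut(A)$ and $\Gamma\to\Aut(N/L)$ are onto.

{\rm(iii)} The group $\IA(N)$ is nilpotent.

{\rm(iv)} The group $K$ is the centralizer of $\Inn(N)$ in $\Gamma$. It is
isomorphic to $\Hom(A,L)$, a homomorphism $k$ corresponding to the
automorphism $g\mapsto k(\av g)g$. Conjugation by $\s\in\Gamma$ takes $k$ to
$\av\s k\av\s^{\,-1}$.
\end{Prop}

\begin{proof}
For (i), which is the theorem of Magnus and Witt, see \cite[Chapter 5]{MKS}
and \cite[Chapter 3]{HN}. By (i), an endomorphism as in (ii) is bijective on
each $N_k/N_{k+1}$, and so on $N$. Also by (i), $\IA(N)$ acts trivially on
these factors. So (iii) follows from Kaloujnine's theorem that a group of
automorphisms acting trivially on all factors of a finite normal series is
nilpotent \cite[\S16]{KM}. Part (iv) follows from
$\s\tau_g\s^{-1}=\tau_{\s(g)}$ and the fact that the centre $L$ lies in $N_2$.
\end{proof}

By (i), $L$ is graded by content:
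\[
L=\bigoplus_\mu L_\mu ,
\]
where $\mu$ runs over the multisets of $c$ letters and $L_\mu$ is spanned by
the Lie monomials of content $\mu$. A permutation $\pi$ of $\cX$, regarded as
an element of $\Gamma$, takes $L_\mu$ to $L_{\pi\mu}$. A letter
\emph{occurs} in $m\in L$ if it belongs to some $\mu$ for which $m$ has a
nonzero component in $L_\mu$. Only finitely many letters occur in $m$.
Therefore, if $m$ is fixed by all permutations that fix a given finite set of
letters pointwise, then only letters of that set occur in $m$. As $c\ge2$,
at least two letters occur in any $m\ne0$. In particular, for every
primitive $x$,
\begin{equation}\label{nofix}
\text{the stabilizer $\Gamma_{(x)}$ of $x$ fixes no nonzero element of $L$.}
\end{equation}

\begin{Prop}\label{centre}
The centre of $\Gamma$ is trivial.
\end{Prop}

\begin{proof}
A central element $\s$ lies in $K$ by Proposition~\ref{basic}(iv). So for
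$x\in\cX$ we have $\s(x)=xm$ with $m\in L$. Since $\s$ commutes with
$\Gamma_{(x)}$, that group fixes $m$, and $m$ is trivial by \eqref{nofix}.
\end{proof}

\begin{Prop}\label{Kchar}
The group $\IA(N)$ is the largest nilpotent normal subgroup of $\Gamma$, and
$K$ is its centre. Hence $K$ is characteristic in $\Gamma$.
\end{Prop}

\begin{proof}
Let $M$ be a normal subgroup of $\Gamma$ that is nilpotent of class $n$. For
$\s\in M$ and $g\in N$ we have $[\s,\tau_g]=\tau_{\s(g)g^{-1}}\in M$. Taking
$n$ more commutators with elements of $M$ gives the identity. Since
$\tau_h=1$ implies $\av h=0$, we get
\[
(\av\s_0-1)(\av\s_1-1)\cdots(\av\s_n-1)A=0\qquad(\s_0,\dots,\s_n\in M).
\]
Thus $M$ fixes a nonzero element of $A$. This element is a multiple of a
member of a basis of $A$, which $M$ also fixes. Now $\Gamma$ is transitive on
members of bases of $A$, and $M$ is normal. So $M$ fixes all of them, that
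is, $M\le\IA(N)$. The remaining assertions follow from parts (iii) and (iv)
of Proposition~\ref{basic}, because $\Inn(N)\le\IA(N)$.
\end{proof}

The next lemma serves only to start the induction.

\begin{Lem}\label{two}
If $c=2$, then $\Inn(N)$ is characteristic in $\Gamma$.
\end{Lem}

\begin{proof}
Here $L=\Lambda^2A$, and $\Inn(N)$ is the subgroup of $K=\Hom(A,L)$ formed by
the maps $a\mapsto b\wedge a$ with $b\in A$. Its image under an automorphism
of $\Gamma$ is a normal subgroup of cardinality $\vk$, contained in $K$ by
Proposition~\ref{Kchar}. So it is enough to show that an element $k\in K$
with at most $\vk$ conjugates is inner.

Let $v$ be a member of a basis of $A$. The transvections $t_{v,\f}$ form a
group of cardinality $2^\vk>\vk$, so $k$ commutes with some $t=t_{v,\f}$
where $\f\ne0$. If $\f(a)\ne0$, then
\[
\f(a)k(v)=k(ta)-k(a)=tk(a)-k(a)\in v\wedge A .
\]
The group $L/(v\wedge A)\cong\Lambda^2(A/\Z v)$ is torsion-free, and hence
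$k(v)\in v\wedge A$.

Inner automorphisms have this last property too. Subtracting one of them, we
may therefore assume that $k(x)=0$ for a chosen letter $x$. For any other
letter $y$, the element $k(y)=k(x+y)$ lies in both $y\wedge A$ and
$(x+y)\wedge A$. So $k(y)=n_y\,x\wedge y$ for some $n_y\in\Z$. For a third
letter $z$, the element $k(y+z)=x\wedge(n_yy+n_zz)$ lies in $(y+z)\wedge A$,
which forces $n_y=n_z$. Thus $k(a)=nx\wedge a$ for a single integer $n$.
\end{proof}

\section{Derivations of the stabilizer of a primitive element}

\begin{Th}\label{H1}
Let $x$ be a primitive element of $N$, and let $e:\Gamma_{(x)}\to L$ be a
derivation:
\[
e(\s\theta)=e(\s)+\s e(\theta)\qquad(\s,\theta\in\Gamma_{(x)}).
\]
Then there is a unique $m\in L$ such that $e(\s)=m-\s m$ for all
$\s\in\Gamma_{(x)}$.
\end{Th}

\begin{proof}
Uniqueness follows from \eqref{nofix}. For existence, we may assume that
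$x\in\cX$. Identify $\cY=\cX\setminus\{x\}$ with $\Z^2\times I$ for some set
$I$. Let $\pi,\rho\in\Gamma_{(x)}$ be the permutations that translate by
$(1,0)$ and $(0,1)$. Then $\pi$ has infinitely many orbits on $\cY$, all of
them infinite.

\smallskip
\emph{Step 1. We may assume that $e(\pi)=0$.}
If $L_\mu\ne0$, then $\mu$ meets $\cY$ in a finite nonempty set, and no
nontrivial translation preserves such a set. Thus $\langle\pi,\rho\rangle$
permutes the nonzero summands $L_\mu$ freely, and $L$ is a free module over
the Laurent polynomial ring $\Z[\pi^{\pm1},\rho^{\pm1}]$. Consequently
$1-\rho$ is injective on $L/(1-\pi)L$, and
\begin{equation}\label{divisible}
\bigcap_{n\ge1}(1-\pi)^nL=0 .
\end{equation}
From $\pi\rho=\rho\pi$ we get $(1-\rho)e(\pi)=(1-\pi)e(\rho)$. Hence
$e(\pi)=m-\pi m$ for some $m\in L$. Subtracting the derivation
$\s\mapsto m-\s m$ from $e$, we obtain $e(\pi)=0$. It remains to prove that
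now $e=0$.

\smallskip
For a $\pi$-invariant subset $S$ of $\cY$, let $A_S$ be the subgroup of $A$
spanned by $S\cup\{x\}$, and put
\[
U_S=\{\s\in\Gamma_{(x)}:\ \av\s\text{ is the identity on $A_S$ and on $A/A_S$}\}.
\]
This subgroup is normalized by $\pi$ and contains $\IA(N)\cap\Gamma_{(x)}$.

\smallskip
\emph{Step 2. The derivation $e$ vanishes on every $U_S$.}
Let $\s\in U_S$. Choose a set $R$ of representatives of the $\pi$-orbits on
$\cY$, and define an endomorphism $\beta$ of $N$ by
\[
\beta(x)=x,\qquad \beta(\pi^nr)=(\s\pi)^n(r)\qquad(r\in R,\ n\in\Z).
\]
Then $\beta\pi=\s\pi\beta$. On the letter $\pi^nr$, the map $\beta$ agrees
with $(\s\pi)^n\pi^{-n}$, which belongs to $U_S$. So $\beta$ induces the
identity on $A_S$ and on $A/A_S$, and $\beta\in U_S$ by
Proposition~\ref{basic}(ii). Applying $e$ to $\beta\pi=\s\pi\beta$ gives
\begin{equation}\label{swindle}
e(\s)=e(\beta)-\s\pi e(\beta).
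\end{equation}

Let $L^{(i)}$ be the sum of those $L_\mu$ for which $\mu$ has exactly $i$
letters from $\cY\setminus S$, counted with multiplicity. Then
$L=L^{(0)}\oplus\dots\oplus L^{(c)}$, and $\pi$ preserves each summand. By
multilinearity,
\[
(\s-1)L^{(i)}\subseteq\bigoplus_{j<i}L^{(j)}\qquad(\s\in U_S).
\]
Suppose that $e(U_S)\ne\{0\}$. Take the largest $i$ for which the projection
$Q$ of $e(U_S)$ to $L^{(i)}$ is not $\{0\}$. Projecting \eqref{swindle} to
$L^{(i)}$, we find $Q\subseteq(1-\pi)Q$. Then $Q\subseteq(1-\pi)^nL$ for all
$n$, contrary to \eqref{divisible}.

\smallskip
Let $T$ be the set of all $\theta\in\Gamma_{(x)}$ such that $\av\theta$ is a
transvection $t_{v,\f}$ with $\f(x)=0$. Every such transvection is induced
by an element of $T$, and $T$ is closed under conjugation in $\Gamma_{(x)}$.
For a letter $z$, let $z^*\in\Hom(A,\Z)$ be the $z$-coordinate.

\smallskip
\emph{Step 3. The derivation $e$ vanishes on $T$.}
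The zeros of $e$ form a subgroup $H$ of $\Gamma_{(x)}$. By Step~2 it contains
$\IA(N)\cap\Gamma_{(x)}$, so it is enough to show that $\av H$ contains every
$t_{v,\f}$ with $\f(x)=0$. Choose a union $S$ of finitely many $\pi$-orbits on
$\cY$ with $v\in A_S$, and a letter $z\in\cY\setminus S$. Write
$\f=\f_1+\f_2$, where $\f_1$ vanishes on $\cX\setminus S$ and $\f_2$ vanishes
on $S\cup\{x\}$. Then $\f_1(v)=\f_2(v)=z^*(v)=\f_1(z)=0$, and the usual
commutator relation for transvections gives
\[
t_{v,\f}=t_{v,\f_1}\,t_{v,\f_2}=[\,t_{v,z^*},\,t_{z,\f_1}\,]\;t_{v,\f_2}.
\]
Here $t_{v,z^*}$ and $t_{v,\f_2}$ are induced by elements of $U_S$, and
$t_{z,\f_1}$ is induced by an element of $U_{\cY\setminus S}$. All three lie
in $\av H$ by Step~2.

\smallskip
\emph{Step 4. The derivation $e$ is zero.}
For $\s\in\Gamma_{(x)}$ and $\theta\in T$, Step~3 gives
\[
\theta e(\s)=e(\theta\s)=e(\s\cdot\s^{-1}\theta\s)=e(\s).
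\]
Thus $T$ fixes $e(\s)$. If $e(\s)\ne0$, choose $y\in\cY$ that occurs in
$e(\s)$ and $z\in\cY$ that does not. The product
$t_{z,y^*}\,t_{y,z^*}^{-1}\,t_{z,y^*}$ sends $y$ to $z$ and $z$ to $-y$, and
fixes the other letters. It therefore takes $e(\s)$ to an element in which
$z$ occurs. But it also fixes $e(\s)$, a contradiction.
\end{proof}

\section{Recovering primitive elements and their products}

In this section $\Delta$ is an automorphism of $\Gamma$ that satisfies
\begin{itemize}
\item[(a)] $\Delta(\s)\equiv\s\pmod K$ for all $\s\in\Gamma$;
\item[(b)] if $c=2$, then $\Delta$ fixes $\Inn(N)$ pointwise.
\end{itemize}
By (a), the automorphisms $\Delta(\s)$ and $\s$ agree on $N/L$, hence on $A$,
and hence on $L$.

\begin{Lem}\label{f}
For every primitive $p\in N$, exactly one element $f(p)$ of $pL$ is fixed by
$\Delta(\Gamma_{(p)})$. Moreover,
\begin{equation}\label{equiv}
f(\s p)=\Delta(\s)f(p)\qquad(\s\in\Gamma).
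\end{equation}
\end{Lem}

\begin{proof}
For $\s\in\Gamma_{(p)}$, write $\Delta(\s)(p)=p\,e(\s)$ with $e(\s)\in L$.
Since $\Delta(\s)$ acts on $L$ as $\s$ does, $e$ is a derivation. For
$m\in L$, the element $pm$ is fixed by $\Delta(\s)$ if and only if
$e(\s)=m-\s m$. So the first assertion is Theorem~\ref{H1}. For any
$\s\in\Gamma$, the element $\Delta(\s)f(p)$ lies in $\s(p)L$ and is fixed by
$\Delta(\s\Gamma_{(p)}\s^{-1})=\Delta(\Gamma_{(\s p)})$. This proves
\eqref{equiv}.
\end{proof}

Call a pair $(p,q)$ \emph{independent} if $p$ and $q$ are distinct members of
one basis of $N$. In that case $pq$ is primitive. The group $\Gamma$ is
transitive on independent pairs.

\begin{Lem}\label{mult}
If $(p,q)$ is independent, then $f(pq)=f(p)f(q)$.
\end{Lem}

\begin{proof}
Define $w(p,q)\in L$ by $f(pq)=f(p)f(q)w(p,q)$. By \eqref{equiv},
\[
w(\s p,\s q)=\s w(p,q)\qquad(\s\in\Gamma).
\]
Take distinct letters $x,y,z$. The element $w(x,y)$ is fixed by all
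permutations that fix $x$ and $y$. It is therefore a Lie polynomial $W(x,y)$
in $x$ and $y$ alone, homogeneous of degree $c$. By transitivity,
$w(p,q)=W(\av p,\av q)$ for every independent pair. We must show that $W=0$.

Computing $f(xyz)$ from the independent pairs $(xy,z)$ and $(x,yz)$ gives
\begin{equation}\label{assoc}
W(x,y)+W(x+y,z)=W(y,z)+W(x,y+z).
\end{equation}
Since $x,y,z$ are free generators, we may replace them here by any elements
of $A$. Note that $W(a,a)=0$ for all $a\in A$. Substituting in turn the
triples $(x,x,2y)$, $(x,y,y)$, $(x,y,x+y)$ and $(y,x,y)$, we obtain
\begin{align*}
W(2x,2y)&=W(x,2y)+W(x,x+2y),\\
W(x,2y)&=W(x,y)+W(x+y,y),\\
W(x,x+2y)&=W(x,y)-W(y,x+y),\\
W(x+y,y)-W(y,x+y)&=W(x,y)-W(y,x).
\end{align*}
The sum of these equations is $W(2x,2y)=3W(x,y)-W(y,x)$. As
$W(2x,2y)=2^cW(x,y)$, this means that
\begin{equation}\label{double}
W(y,x)=(3-2^c)\,W(x,y).
\end{equation}
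Using \eqref{double} twice gives $W=(3-2^c)^2W$. Since $L$ is torsion-free,
$W=0$ if $c\ge3$.

Let $c=2$. We have $xy=\tau_x(yx)$ and $\tau_x=\tau_{f(x)}$. So (b) and
\eqref{equiv} give
\[
f(xy)=\tau_{f(x)}\bigl(f(y)f(x)w(y,x)\bigr)=f(x)f(y)w(y,x).
\]
Thus $W(y,x)=W(x,y)$, whereas \eqref{double} says that $W(y,x)=-W(x,y)$.
Again $W=0$.
\end{proof}

\begin{Prop}\label{inner}
The automorphism $\Delta$ is inner.
\end{Prop}

\begin{proof}
Let $\alpha\in K$ be the automorphism that agrees with $f$ on $\cX$. We show
that it agrees with $f$ on every primitive element $p$. Choose a letter $y$
such that $p$ lies in the subgroup $N^*$ generated by $\cX\setminus\{y\}$.

For $g\in N^*$ and $x\in\cX\setminus\{y\}$, the pair $(yg,x)$ is independent,
so $f(ygx)=f(yg)\alpha(x)$ by Lemma~\ref{mult}. Hence $f$ and $\alpha$ agree
at $yg$ if and only if they agree at $ygx$. They agree at $y$, and so, by
induction on word length, on the whole coset $yN^*$. The coordinates of
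$\av p$ are coprime, so $\av p$ belongs to a basis of the span of
$\cX\setminus\{y\}$ in $A$. By Proposition~\ref{basic}(ii), the pair $(y,p)$
is independent. Therefore
\[
\alpha(y)f(p)=f(yp)=\alpha(yp)=\alpha(y)\alpha(p),
\]
and $f(p)=\alpha(p)$.

Now \eqref{equiv} says that $\alpha\s$ and $\Delta(\s)\alpha$ agree on all
primitive elements. So $\Delta(\s)=\alpha\s\alpha^{-1}$ for every
$\s\in\Gamma$.
\end{proof}

\section{Completing the induction}

\begin{Th}[Tolstykh]
Let $N$ be a free nilpotent group of infinite rank and of class $c\ge2$. Then
$\Aut(N)$ is complete.
\end{Th}

\begin{proof}
The centre of $\Gamma=\Aut(N)$ is trivial by Proposition~\ref{centre}. Let
$\Delta\in\Aut(\Gamma)$. By Proposition~\ref{inner}, it suffices to compose
$\Delta$ with an inner automorphism of $\Gamma$ so that conditions (a) and
(b) of Section~3 hold. We use induction on $c$.

Let $c=2$. By Lemma~\ref{two}, $\Delta$ restricts to an automorphism of
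$\Inn(N)\cong A$. This automorphism of $A$ is induced by some
$\gamma\in\Gamma$, so that $\Delta(\tau_g)=\gamma\tau_g\gamma^{-1}$ for all
$g\in N$. After composing $\Delta$ with conjugation by $\gamma^{-1}$, we have
(b). Then
\[
\Delta(\s)\tau_g\Delta(\s)^{-1}=\Delta(\s\tau_g\s^{-1})=\s\tau_g\s^{-1}
\qquad(\s\in\Gamma,\ g\in N).
\]
So $\s^{-1}\Delta(\s)$ centralizes $\Inn(N)$, and (a) follows from
Proposition~\ref{basic}(iv).

Let $c\ge3$. By Proposition~\ref{Kchar}, $\Delta$ induces an automorphism of
$\Gamma/K\cong\Aut(N/L)$. The group $N/L$ is free nilpotent of infinite rank
and of class $c-1\ge2$. By the induction hypothesis, the induced automorphism
is conjugation by some coset $\gamma K$. After composing $\Delta$ with
conjugation by $\gamma^{-1}$, we have (a), and (b) is vacuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF1}
J.~L. Dyer and E.~Formanek, \emph{The automorphism group of a free group is
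complete}, J. London Math. Soc. (2) \textbf{11} (1975), 181--190.

\bibitem{DF2}
J.~L. Dyer and E.~Formanek, \emph{Automorphism sequences of free nilpotent
groups of class two}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976),
271--279.

\bibitem{KM}
M.~I. Kargapolov and Ju.~I. Merzljakov, \emph{Fundamentals of the Theory of
Groups}, Springer, 1979.

\bibitem{Ka}
M.~Kassabov, \emph{On the automorphism tower of free nilpotent groups},
Ph.D. thesis, Yale University, 2003; arXiv:math/0311488.

\bibitem{MKS}
W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory},
Interscience, 1966.

\bibitem{HN}
H.~Neumann, \emph{Varieties of Groups}, Springer, 1967.

\bibitem{T1}
V.~Tolstykh, \emph{The automorphism tower of a free group}, J. London Math.
Soc. (2) \textbf{61} (2000), 423--440; arXiv:math/9711203.

\bibitem{T2}
V.~Tolstykh, \emph{Free two-step nilpotent groups whose automorphism group is
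complete}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 73--90;
arXiv:math/0701751.

\bibitem{T3}
V.~Tolstykh, \emph{Infinitely generated free nilpotent groups: completeness of
the automorphism groups}, arXiv:0807.4341 (2008).

\bibitem{T4}
V.~Tolstykh, \emph{Small conjugacy classes in the automorphism groups of
relatively free groups}, arXiv:1003.4762 (2010).

\end{thebibliography}

\end{document}
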